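\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Co}{Coord}

\title[Logspace computations in nilpotent groups]{A short proof of the logspace and compressed-word bounds for nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macdonald, Myasnikov, Nikolaev and Vassileva showed that normal forms, subgroup membership, kernels, subgroup presentations, centralizers and conjugacy in a finitely generated nilpotent group can be computed in logarithmic space and quasilinear time, and in polynomial time for compressed words. We give a short proof, including the presentation-uniform version. Normal forms are read off from the Magnus embedding. The other five problems reduce to one stabilizer computation, carried out in a bounded number of passes over the input.
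\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical algorithms for a finitely generated nilpotent group descend a central series and do integer arithmetic in its factors. To run them in logarithmic space one must keep the integers small, and one must handle lists of subgroup generators that are too long to store. Macdonald, Myasnikov, Nikolaev and Vassileva \cite{MMNV} overcame both difficulties. The purpose of this paper is to prove their main result by a simpler route.

\subsection{Earlier approaches and summary of results}

Let $G$ be a finitely generated nilpotent group. The problems studied in \cite{MMNV} are the following.
\begin{enumerate}[(I)]
\item Find the Mal'cev coordinates of an element of $G$.
\item Test whether $h$ lies in $\langle h_1,\dots,h_n\rangle$. Find the full-form generating sequence of this subgroup and, if $h$ is a member, write $h$ in terms of it.
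\item A homomorphism $\phi$ from $\langle g_1,\dots,g_n\rangle\le G$ to a second finitely generated nilpotent group is given by the pairs $(g_j,\phi(g_j))$. Find generators of $\ker\phi$, and a preimage of a given element of the image.
\item Find a consistent nilpotent presentation of $\langle h_1,\dots,h_n\rangle$.
\item Find generators of the centralizer of an element.
\item Test whether two elements are conjugate, and find a conjugator if they are.
\end{enumerate}
Coordinates and exponents in the output are written in binary.

\begin{theorem}\label{main}
On inputs of size $L$, each of the problems \textup{(I)--(VI)} can be solved
\begin{enumerate}[(a)]
\item in space $O(\log L)$ and, simultaneously, time $O(L\log^2L)$, if elements are given as words;
\item in time $O(L^3)$, if elements are given as straight-line programs or as binary coordinate tuples.
\end{enumerate}
For fixed $c$ and $r$, the same bounds hold when the groups are part of the input, provided they have class at most $c$ and are given by finite presentations on at most $r$ generators.
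\end{theorem}

For (II)--(IV) the times stated in \cite{MMNV} are $O(L\log^3L)$ and $O(L^4)$. The small gain is incidental. We also recover the explicit polynomial bounds on the lengths of the outputs (Remark~\ref{degrees}).

The proof in \cite{MMNV} starts from Hall's multiplication polynomials, extended to groups with torsion, and bounds coordinates by following the collection process. It then tracks the entries of a matrix through a five-step reduction based on \cite{Sims}. Rows are added one at a time, and uniqueness of the reduced form keeps the intermediate matrices small. Centralizers and conjugacy need two more inductions. Myasnikov and Wei{\ss} \cite{MW} later placed the problems in $\mathsf{TC}^0$, using matrix reduction together with a parallel extended gcd algorithm. We do not treat circuits here. Further subgroup problems are solved in \cite{MMO} with these algorithms as subroutines.

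Our proof has two parts. First, one calculation in the Magnus ring gives both the group operations and the bound on coordinates, with or without torsion (Theorem~\ref{arith}). Second, we compute a stabilizer by passing a bounded number of times to the kernel of a homomorphism into a cyclic group (Lemma~\ref{step}). The generators of each kernel are recomputed from the input when needed. To find an element whose image generates, we use only updates $v\leftarrow vk^t$, where $k$ is the next generator and $t$ is small. Since $v$ is not raised to a power inside the loop, its length grows additively. This is what removes the need for matrix reduction and its estimates.

Most ingredients are known, and the contribution is the way they are combined. Sifting, descent along a central series, and the use of the graph of a homomorphism are found in \cite{Sims}; see also \cite{Lo} and the orbit-stabilizer algorithm of \cite{EO}. Lemma~\ref{gcd} is the stable range property of $\Z$ \cite{Bass}, studied algorithmically as the modulo $N$ extended gcd problem by Storjohann \cite{Sto}. The iterated commutators of Lemma~\ref{step}(b) appear in \cite{MMNV,MNU}. Unitriangular matrices were used for logspace normal forms in \cite{EEO}, and our weighted norm is of the kind used by Guivarc'h \cite{Gui}. Section~\ref{uniform} follows \cite{MMNV,MW} in viewing $G$ as a quotient of a free nilpotent group. The only substantial theorem we quote is that of Magnus, stated in \S\ref{magnus}.

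\subsection{Logspace}

We use multitape Turing machines with a read-only input tape and a write-only output tape. Only the work tapes count towards space. For integers of $p$ and $q$ bits, multiplication, division with remainder and the extended Euclidean algorithm take time $O(pq)$ and space $O(p+q)$; see \cite[Chapters 3 and 4]{Shoup}.

Call a function of a fixed number of integers \emph{elementary} if a fixed program computes it with a bounded number of additions, subtractions, multiplications, divisions with remainder and comparisons. If its arguments are bounded by $M\ge2$, then its values are bounded by $M^{O(1)}$ and are found in time $O(\log^2M)$ and space $O(\log M)$.

\subsection{Compressed words}

A \emph{straight-line program} is a list of rules, each defining a new symbol as a letter, as the empty word, or as the concatenation of two earlier symbols. It represents the word defined by the last rule, and its size is the number of rules. By repeated squaring, a coordinate tuple with $O(L)$ bits can be written as a program of size $O(L)$, so outputs may be given in this form as well.

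To treat all input formats together, put $\Lambda=L$ for words and $\Lambda=2^L$ for programs and binary tuples. The number $n$ of input elements is at most $L$, and each has word length $O(\Lambda)$. We assume $n\ge1$ and $L\ge2$. Implied constants depend only on the fixed groups or, in Section~\ref{uniform}, on $c$ and $r$.

\section{Mal'cev normal forms}

\subsection{Mal'cev bases and coordinates}\label{bases}

We write $x^y=y^{-1}xy=x[x,y]$, and $\gamma_kG$ for the terms of the lower central series. A \emph{Mal'cev basis} of $G$ is a generating sequence $a_1,\dots,a_m$ such that the subgroups $G_i=\langle a_i,\dots,a_m\rangle$ and $G_{m+1}=1$ form a central series. Word length in this basis is denoted $|g|$.

Define $e_i\ge0$ by $G_i/G_{i+1}\cong\Z/e_i$, so that $e_i=0$ for an infinite factor. When $e>0$ we represent elements of $\Z/e$ by $0,\dots,e-1$. Each $g\in G$ has a unique \emph{normal form} $a_1^{\alpha_1}\cdots a_m^{\alpha_m}$ with $\alpha_i\in\Z/e_i$, and we put $\Co_i(g)=\alpha_i$. If $x\in G$ and $z\in G_i$, then $x$ and $xz$ have the same first $i-1$ coordinates, and
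\begin{equation}\label{add}
\Co_i(xz)\equiv\Co_i(x)+\Co_i(z)\pmod{e_i}.
\end{equation}
In particular, $\Co_i\colon G_i\to\Z/e_i$ is a homomorphism with kernel $G_{i+1}$. It is invariant under conjugation by $G$, since the series is central.

The relations equating $a_i^{e_i}$ (for $e_i>0$) and $[a_j^{\pm1},a_i]$ (for $i<j$) with their normal forms define $G$. They form the \emph{consistent nilpotent presentation} attached to the basis \cite[Chapter 9]{Sims}.

As in \cite{MMNV}, a fixed group is equipped with a \emph{lower central} basis. This is obtained by writing each $\gamma_kG/\gamma_{k+1}G$ in turn as a direct sum of cyclic groups and lifting their generators. These lifts, and the corresponding coordinates, have \emph{weight} $k$. Other bases are covered by Remark~\ref{other}.

\subsection{Group operations and the size of coordinates}\label{magnus}

Let $G$ have class at most $c$. Consider the ring of integer polynomials in noncommuting variables $\xi_1,\dots,\xi_m$, modulo all monomials of degree greater than $c$. Its elements are stored as coefficient vectors of fixed length. Write $y_{[k]}$ for the part of $y$ of degree $k$. Magnus's theorem \cite[\S\S5.5--5.7]{MKS} says that the units $1+\xi_i$ freely generate a free nilpotent group $F$ of class $c$, and that for $k\le c+1$
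\[
\gamma_kF=\{y\in F: y_{[1]}=\dots=y_{[k-1]}=0\}.
\]
Products in $F$ are elementary. So are powers, since for all $t\in\Z$
\begin{equation}\label{binom}
y^t=\sum_{j=0}^c\binom tj(y-1)^j.
\end{equation}

\begin{theorem}\label{arith}
In a lower central basis, the coordinates of $gh$ and $g^t$ are elementary functions of $t$ and the coordinates of $g$ and $h$. The coordinates of $g$ of weight $k$ are $O(|g|^k)$.
\end{theorem}

\begin{proof}
Let $\pi\colon F\to G$ send $1+\xi_i$ to $a_i$, and let $N=\ker\pi$. The map $y\mapsto y_{[k]}$ identifies $\gamma_kF/\gamma_{k+1}F$ with a lattice $V_k$ of integer vectors. For each $k$, fix elements $q_j\in N\cap\gamma_kF$ that map to a basis of the image $W_k\le V_k$ of $N\cap\gamma_kF$. For each $a_i$ of weight $k$, fix a preimage $p_i\in\gamma_kF$.

\emph{Algorithm.} Let $y\in\gamma_kF$. Each coordinate $\alpha_i$ of $\pi(y)$ of weight $k$ is given by a homomorphism $V_k\to\Z/e_i$. As $V_k$ is free abelian, $\alpha_i$ is the value of a fixed rational linear form at $y_{[k]}$, reduced modulo $e_i$. Put
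\[
z=\Bigl(\prod p_i^{\alpha_i}\Bigr)^{-1}y.
\]
Then $z\in\gamma_kF$ and $\pi(z)\in\gamma_{k+1}G$, so $z\in(N\cap\gamma_kF)\gamma_{k+1}F$ and $z_{[k]}\in W_k$. The coefficients $\beta_j$ of $z_{[k]}$ in the chosen basis of $W_k$ are fixed rational linear forms in $z_{[k]}$. Now
\[
y'=\Bigl(\prod q_j^{\beta_j}\Bigr)^{-1}z\in\gamma_{k+1}F
\qquad\text{and}\qquad
\pi(y)=\Bigl(\prod a_i^{\alpha_i}\Bigr)\pi(y').
\]
Doing this for $k=1,\dots,c$ shows that the coordinates of $\pi(y)$ are elementary functions of $y\in F$. To multiply or take powers in $G$, lift each argument to $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$, compute in $F$, and convert back.

\emph{Bound.} Let $\|\cdot\|$ be the sum of the absolute values of the coefficients, and for $y\in F$ put $\rho(y)=\max_{1\le k\le c}\|y_{[k]}\|^{1/k}$. Then $\rho(yz)\le\rho(y)+\rho(z)$, because
\[
\|(yz)_{[k]}\|\le\sum_{j=0}^k\rho(y)^j\rho(z)^{k-j}\le(\rho(y)+\rho(z))^k.
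\]
Since $\rho((1+\xi_i)^{\pm1})=1$, an element of $G$ of length $\ell\ge1$ has a preimage $y$ with $\rho(y)\le\ell$. If $p\in\gamma_kF$ is fixed and $t=O(\ell^k)$, then $\rho(p^t)=O(\ell)$, since only the terms of \eqref{binom} with $jk\le i$ contribute in degree $i$. So in round $k$ of the algorithm, $\rho(y)=O(\ell)$ gives successively $\alpha_i=O(\ell^k)$, $\rho(z)=O(\ell)$, $\beta_j=O(\ell^k)$ and $\rho(y')=O(\ell)$.
\end{proof}

From here to the end of Section~\ref{homs}, we use only the following two properties of $G$ and its Mal'cev basis.
\begin{enumerate}[(A)]
\item Products and powers are elementary in coordinates.
\item The class is at most $c$. If $\ell\ge\Lambda$ and $|g|\le\ell$, then all $e_i$ and all coordinates of $g$ are $O(\ell^c)$.
\end{enumerate}
Both pass to a direct product of two groups, with the bases concatenated.

\subsection{Normal forms of words and compressed words}

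A \emph{scanning algorithm} reads the list of its $n$ input elements, as coordinate tuples, a bounded number of times from left to right. It stores $O(1)$ integers of absolute value $\Lambda^{O(1)}$ and runs in time $O(n\log^2\Lambda)$.

\begin{lemma}\label{scan}
A problem solved by a scanning algorithm satisfies the bounds \textup{(a)} and \textup{(b)} of Theorem~\ref{main}. In particular, problem \textup{(I)} does.
\end{lemma}

\begin{proof}
If the inputs are words, evaluate each one letter by letter whenever it is scanned. By (B) the coordinates of all prefixes have $O(\log L)$ bits. By (A) a scan therefore takes space $O(\log L)$ and time $O(L\log^2L)$.

If the inputs are programs, first tabulate the coordinates of all their symbols. These have $O(L)$ bits by (B), so each of the at most $L$ rules costs $O(L^2)$, including the search through the table. For binary tuples this step is not needed. The algorithm itself then takes time $O(nL^2)=O(L^3)$.
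\end{proof}

\section{Stabilizers, membership, and subgroup presentations}

\subsection{Descending a stabilizer chain}

We begin with a fact about integers.

\begin{lemma}\label{gcd}
Given integers $a$, $\alpha$ and $d\ge1$, of absolute value at most $M\ge2$, one can find in time $O(\log^2M)$ and space $O(\log M)$ an integer $t$ with $1\le t\le d$ and
\[
\gcd(a+t\alpha,d)=\gcd(a,\alpha,d).
\]
\end{lemma}

\begin{proof}
After dividing by $\gcd(a,\alpha,d)$ we may assume that it is $1$. Let $t$ be the largest divisor of $d$ coprime to $a$. Every prime factor of $d$ divides exactly one of $a$ and $t\alpha$, so it does not divide their sum.

To find $t$, start with $t=d$ and $s=|a|$, and repeat $s\leftarrow\gcd(t,s)$, $t\leftarrow t/s$ until $s=1$. Only primes dividing $a$ are removed from $t$, and those not yet fully removed divide $s$, so the result is correct. A round costs $O(\log M)$ times the bit length of the current $s$. The values of $s$ after the initial one have product dividing $d$, and all but the last are at least $2$. Their bit lengths therefore sum to $O(\log M)$.
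\end{proof}

Let $K=\langle k_1,\dots,k_n\rangle$ be nilpotent of class at most $c$, and let $\chi\colon K\to\Z/e$ be a nontrivial homomorphism, where $e\ge0$. Put $\alpha_j=\chi(k_j)$ and $\delta=\gcd(e,\alpha_1,\dots,\alpha_n)$. Construct $b\in K$ as follows.
\begin{enumerate}[1.]
\item If $e>0$, put $u=1$ and $d=e$. If $e=0$, pick $u=k_j^{\pm1}$ with $d=\chi(u)>0$.
\item Start with $v=1$ and $a=0$. For $j=1,\dots,n$, apply Lemma~\ref{gcd} to $a,\alpha_j,d$ and set $v\leftarrow vk_j^t$, $a\leftarrow a+t\alpha_j$.
\item Solve $xa+yd=\gcd(a,d)$ with $0\le x<d$, and put $b=v^xu^y$.
\end{enumerate}

\begin{lemma}\label{step}
Let $M=\max(e,|\alpha_1|,\dots,|\alpha_n|)$.
\begin{enumerate}[(a)]
\item We have $\chi(b)=\delta$, and $b$ is a product of at most $3nM^2$ factors $k_j^{\pm1}$.
\item Put $r_{j,0}=b^{-\alpha_j/\delta}k_j$ and $r_{j,i+1}=[r_{j,i},b]$. Then $\ker\chi$ is generated by $b^{e/\delta}$ and the $r_{j,i}$ with $1\le j\le n$ and $0\le i<c$.
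\end{enumerate}
\end{lemma}

\begin{proof}
(a) Throughout, $\chi(u)\equiv d$ and $\chi(v)\equiv a$ modulo $e$. After $j$ rounds we have $\gcd(a,d)=\gcd(d,\alpha_1,\dots,\alpha_j)$, which is $\delta$ when $j=n$. Hence $\chi(b)=\delta$. The element $v$ has at most $nM$ factors, $x<M$, and $|y|\le|a|+1\le nM^2+1$.

(b) The listed elements generate a subgroup $S\le\ker\chi$. We have $r_{j,i}^{\,b}=r_{j,i}r_{j,i+1}$ and $r_{j,c}=1$. So $S^b\le S$, and downward induction on $i$ gives $r_{j,i}\in S^b$. Thus $S^b=S$. Since $b$ and $S$ generate $K$, every element of $K$ has the form $b^ts$ with $s\in S$. It lies in $\ker\chi$ only if $t$ is a multiple of $e/\delta$, and then it lies in $S$.
\end{proof}

Let $G\times G$ act on the set $G$ by $(x,y)\cdot p=xpy^{-1}$. Fix $K\le G\times G$ and $g\in G$, and let
\[
K_i=\{k\in K:k\cdot g\in G_ig\}
\]
be the stabilizer of the image of $g$ in $G/G_i$. Thus $K_1=K$, and $K_{m+1}$ is the stabilizer of $g$. For $p\in G_ig$ and $k\in K_i$ put
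\[
\lambda_i(p)=\Co_i(pg^{-1}),\qquad \chi_i(k)=\lambda_i(k\cdot g).
\]
If $k=(x,y)$ and $p=zg$, then $k\cdot p=(xzx^{-1})(k\cdot g)$. Hence $k\cdot p\in G_ig$ and
\begin{equation}\label{translate}
\lambda_i(k\cdot p)\equiv\lambda_i(p)+\chi_i(k)\pmod{e_i}.
\end{equation}
Taking $p=k'\cdot g$ with $k'\in K_i$ shows that $\chi_i\colon K_i\to\Z/e_i$ is a homomorphism. Its kernel is $K_{i+1}$. Let $\delta_i\ge0$ be the divisor of $e_i$ that generates its image. Call $b_1,\dots,b_m$ a \emph{strong sequence} if $b_i\in K_i$ and $\chi_i(b_i)\equiv\delta_i\pmod{e_i}$ for all $i$.

To \emph{sift} $h\in G$ through a strong sequence, put $h^{(1)}=h$ and do the following for $i=1,\dots,m$. If $\lambda_i(h^{(i)})$ is not a multiple of $\delta_i$, reject. Otherwise put
\[
t_i=\lambda_i(h^{(i)})/\delta_i,\qquad h^{(i+1)}=b_i^{-t_i}\cdot h^{(i)},
\]
reading $0/0$ as $0$. By \eqref{translate}, $h^{(i+1)}\in G_{i+1}g$. By (A), sifting is elementary.

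\begin{lemma}\label{sift}
Sifting rejects $h$ if and only if $h\notin K\cdot g$. If it does not reject, then $h=(b_1^{t_1}\cdots b_m^{t_m})\cdot g$.
\end{lemma}

\begin{proof}
If there is no rejection, then $h^{(m+1)}=g$, which is the stated formula. Conversely, if $h\in K\cdot g$, then $h^{(i)}=k\cdot g$ for some $k\in K$. As $h^{(i)}\in G_ig$, this $k$ lies in $K_i$. So $\lambda_i(h^{(i)})=\chi_i(k)$ is a multiple of $\delta_i$.
\end{proof}

Put $\ell_i=\Lambda^{(3c+2)^{i-1}}$ and $D=(3c+2)^m$, so that $\ell_{m+1}=\Lambda^D$.

\begin{theorem}\label{chain}
There is a scanning algorithm that, given $g,h\in G$ and $n$ generators of $K\le G\times G$, finds a strong sequence, lists $O(n)$ generators of the stabilizer of $g$, and either finds $k\in K$ with $k\cdot g=h$ or reports that there is none. All these elements have length $O(\Lambda^D)$. Moreover,
\begin{equation}\label{power}
|b_i^t|=O(\ell_{i+1})\quad\text{whenever}\quad t=O(\ell_i^{\,c}).
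\end{equation}
\end{theorem}

\begin{proof}
\emph{Algorithm.} Let $S_1$ be the given list of generators. Given a list $S_i$ generating $K_i$, apply Lemma~\ref{step} to $\chi_i$ to obtain $b_i$, $\delta_i$ and a list $S_{i+1}$ generating $K_{i+1}$. If $\chi_i$ vanishes on $S_i$, take instead $b_i=1$, $\delta_i=e_i$ and $S_{i+1}=S_i$. Finally, sift $h$.

We store $g$, $h$, the $b_i$ and the $\delta_i$, but not the lists. Each entry of $S_1$, and each $b_j^{e_j/\delta_j}$ appended at a stage $j<i$, gives rise to at most $c^m$ entries of $S_i$. These are elementary functions of it and the stored data. So $S_i$ has $O(n)$ entries, which can be enumerated during one scan of the input. Two such scans find $b_i$: one for $u$ and one for $v$.

\emph{Complexity and length bound.} Suppose that the entries of $S_i$ have length $O(\ell_i)$, as they do for $i=1$. By (B), $M=O(\ell_i^{\,c})$ in Lemma~\ref{step}. Since $n=O(\ell_i)$, we get
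\[
|b_i|=O(nM^2\ell_i)=O(\ell_i^{\,2c+2}).
\]
This proves \eqref{power}, and hence the entries of $S_{i+1}$ have length $O(\ell_{i+1})$. Likewise $|h^{(i)}|=O(\ell_i)$ gives $t_i=O(\ell_i^{\,c})$ and $|h^{(i+1)}|=O(\ell_{i+1})$. So every element that occurs, including each value of $v$, has length $O(\Lambda^D)$, and every integer that occurs is $\Lambda^{O(1)}$. Each entry of a list costs time $O(\log^2\Lambda)$, by (A) and Lemma~\ref{gcd}.
\end{proof}

\subsection{The membership problem}\label{member}

The \emph{pivot} of a nontrivial element is the position of its first nonzero coordinate. A sequence $g_1,\dots,g_s$ in $H\le G$ with strictly increasing pivots is in \emph{full form} for $H$ if the following conditions hold.
\begin{enumerate}[(i)]
\item For each $i$, the members lying in $G_i$ generate $H\cap G_i$.
\item If $g_j$ has pivot $i$, then $\Co_i(g_j)$ is a positive divisor of $e_i$.
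\item If $g_j$ has pivot $i$, then $0\le\Co_i(g_k)<\Co_i(g_j)$ for all $k<j$.
\end{enumerate}
This is the standard generating sequence of \cite{MMNV}. It is unique \cite[\S9.5]{Sims}, although our algorithms do not rely on that.

\begin{theorem}\label{membership}
Problem \textup{(II)} has a scanning algorithm. The members of the full-form sequence have length $O(\Lambda^D)$. With these members written in normal form, the expression $h=g_1^{t_1}\cdots g_s^{t_s}$ has length $O(\Lambda^{(m+1)c^mD})$.
\end{theorem}

\begin{proof}
\emph{Algorithm.} Let $H=\langle h_1,\dots,h_n\rangle$. Apply Theorem~\ref{chain} to $g=1$ and $K=H\times1$, which we identify with $H$. Then $K_i=H\cap G_i$ and $\chi_i=\Co_i$, and the orbit of $g$ is $H$.

To \emph{reduce} an element $x$ by $b_j\ne1$, replace it with
\[
x\,b_j^{-\lfloor\Co_j(x)/\delta_j\rfloor}.
\]
By \eqref{add}, this brings coordinate $j$ into $[0,\delta_j)$ and preserves the earlier ones. Reduce each $b_i\ne1$ by the nontrivial $b_j$ with $j>i$, in increasing order. The resulting sequence is still strong, and its nontrivial members $g_1,\dots,g_s$ satisfy (ii) and (iii). They satisfy (i) because sifting an element of $H\cap G_i$ gives zero exponents in the first $i-1$ steps. Sifting $h$ through this sequence decides membership and gives the expression.

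\emph{Length bound.} By (B) and \eqref{power}, reduction by $b_j$ takes an element of length $O(\ell_j)$ to one of length $O(\ell_{j+1})$. So $|g_j|=O(\Lambda^D)$, and its normal form has length $O(\Lambda^{cD})$. In the final sifting, if the current element has length $O(\Lambda^\mu)$, then the next factor and the next element have length $O(\Lambda^{c\mu+cD})$. Starting from any $\mu\le D$, the exponent after $j$ steps is at most $(j+1)c^jD$.
\end{proof}

\begin{remark}
For word inputs, all elements above arise from $h_1,\dots,h_n$ by a bounded number of rounds of products with polynomially many factors. Recording these products expresses a member $h$ as a word in the original generators $h_j^{\pm1}$, in polynomial time.
\end{remark}

\begin{remark}\label{other}
Let $a_1',a_2',\dots$ be any other fixed Mal'cev basis, with series $G_i'$. Fix a full-form sequence for each $G_i'$, together with the values on it of the homomorphism $\Co_i'$. Sifting $x\in G_i'$ then yields $\alpha=\Co_i'(x)$, and we continue with $(a_i')^{-\alpha}x\in G_{i+1}'$. So the change of coordinates is elementary, as is its inverse by (A). Hence the new basis satisfies (A) and, with a larger $c$, also (B).
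\end{remark}

\subsection{Presentations of subgroups}

\begin{theorem}\label{presentation}
Problem \textup{(IV)} has a scanning algorithm. For fixed $G$, the relators have length $O(\Lambda^{(m+1)c^mD})$ when written out.
\end{theorem}

\begin{proof}
Let $H$ be the given subgroup. The subgroups $H\cap G_i$ form a central series of $H$, so by (i) the full-form sequence is a Mal'cev basis of $H$. If $g_j$ has pivot $i$, its cyclic factor is $\Z/o_j$ with $o_j=e_i/\delta_i$. Sifting returns normal forms in this basis, since its exponents lie in $[0,o_j)$ when $o_j>0$. It remains to sift the boundedly many elements $g_j^{o_j}$ and $[g_k^{\pm1},g_j]$ with $j<k$. For fixed $G$ these have length $O(\Lambda^D)$, so the last estimate in the proof of Theorem~\ref{membership} applies.
\end{proof}

Adding generators for the repeated squares of the $g_j$ turns this into a presentation of size $O(\log\Lambda)$ without binary exponents.

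\section{Homomorphisms and conjugacy}\label{homs}

\subsection{Kernels and preimages}

Let $\phi$ take values in $H$. In this subsection $c$, $m$ and $D$ refer to $H\times G$, whose basis consists of the $m'$ basis elements of $H$ followed by those of $G$.

\begin{theorem}\label{kernel}
Problem \textup{(III)} has a scanning algorithm. It returns at most $m$ generators of the kernel. These and the preimage have length $O(\Lambda^D)$.
\end{theorem}

\begin{proof}
The elements $(\phi(g_j),g_j)$ generate the graph $Q\le H\times G$ of $\phi$. Apply Theorem~\ref{membership} to $Q$. Since $1\times G$ is a term of the central series, the members of the full-form sequence lying in it generate $Q\cap(1\times G)=1\times\ker\phi$.

Let $h$ be in the image of $\phi$. Carry out the first $m'$ steps of sifting $(h,1)$ through the strong sequence $b_1,\dots,b_m$ of $Q$. The tests and exponents depend only on the first component, which $(h,1)$ shares with an element of $Q$, so there is no rejection. We obtain $q=b_1^{t_1}\cdots b_{m'}^{t_{m'}}\in Q$ with $q^{-1}(h,1)\in1\times G$. The second component of $q$ is then a preimage of $h$, and $|q|=O(\Lambda^D)$ as in Theorem~\ref{chain}.
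\end{proof}

\subsection{Conjugacy and centralizers}

\begin{theorem}\label{conjugacy}
Problems \textup{(V)} and \textup{(VI)} have scanning algorithms. The conjugator has length $O(\Lambda^D)$. The centralizer is given by at most $m$ generators, of length $O(\Lambda^{D^2})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{chain} to the diagonal subgroup $K=\langle(a_1,a_1),\dots,(a_m,a_m)\rangle$, which acts by conjugation. The orbit of $g$ is its conjugacy class, and $(x,x)\cdot g=h$ means that $u^{-1}gu=h$ for $u=x^{-1}$. The stabilizer of $g$ is its centralizer, for which we get $O(1)$ generators. Store them and apply Theorem~\ref{membership}, with $\Lambda^D$ in place of $\Lambda$, to obtain at most $m$.
\end{proof}

Together with Lemma~\ref{scan}, this proves Theorem~\ref{main} for fixed groups.

\begin{remark}\label{degrees}
Passing from the length of an element to the length of its normal form multiplies the degree by at most $c$, and $c^mD\le(5c^2)^m$. Thus for word inputs, full-form generators, kernel generators, preimages and conjugators have normal forms of length polynomial in $L$ of degree at most $(5c^2)^m$. The degree is at most $2m(5c^2)^m$ for membership expressions and presentations, and at most $(5c^2)^{2m}$ for centralizers. None of these exceeds the corresponding degree in \cite{MMNV}.
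\end{remark}

\section{Uniform versions}\label{uniform}

It remains to establish (A) and (B) when the group is part of the input.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $G=\langle X\mid R\rangle$ have class at most $c$, with $|X|\le r$. The free nilpotent group $F$ of class $c$ on $X$ is one of finitely many fixed groups. Fix a lower central basis $f_1,\dots,f_m$ of $F$ that begins with $X$, and let $F_i$ be its series. All the factors $F_i/F_{i+1}$ are infinite cyclic, since $\gamma_kF/\gamma_{k+1}F$ is a lattice.

We have $G=F/N$, where $N$ is generated by the left-normed commutators
\[
[w,x_1,\dots,x_k],\qquad w\in R,\quad x_j\in X^{\pm1},\quad 0\le k<c.
\]
Indeed, these lie in $N$ and include $R$, and the identity $s^x=s[s,x]$ shows that they generate a normal subgroup. Each relator gives $O(1)$ of them, of length $O(\Lambda)$, so they can be enumerated while $R$ is scanned. Apply Theorem~\ref{chain} in $F$ to $N\times1$ and $g=1$. Store the resulting $b_i$ and $\delta_i$, which occupy $O(\log\Lambda)$ bits.

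The images of the $f_i$ form a Mal'cev basis of $G$ with $e_i=\delta_i$, because
\[
F_iN/F_{i+1}N\cong F_i/(N\cap F_i)F_{i+1}\cong\Z/\delta_i.
\]
Reduce $x\in F$ by all the nontrivial $b_i$ in increasing order, as in \S\ref{member}. The result lies in $xN$, and its $i$th coordinate lies in $[0,\delta_i)$ whenever $\delta_i>0$. Its coordinates in $F$ are therefore those of $xN$ in $G$.

This conversion is an elementary function of $x$ and the stored data. Computing in $F$ and then converting gives (A) for $G$, with the stored data as additional arguments. An element of $G$ of length at most $\ell$, where $\ell\ge\Lambda$, has a preimage in $F$ with coordinates $O(\ell^c)$. Its own coordinates are therefore $\ell^{O(1)}$, as are the $e_i$. This is (B), with $c$ replaced by a larger constant depending only on $c$ and $r$.

Treat the second group in (III) in the same way. Lemma~\ref{scan} and Theorems~\ref{membership}, \ref{presentation}, \ref{kernel} and~\ref{conjugacy} now give the stated space and time bounds. In particular, Theorem~\ref{presentation} with $H=G$ gives a consistent nilpotent presentation of $G$ itself.
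\end{proof}

\begin{remark}
For a fixed presentation, write each member of the full-form sequence of $N$, once and for all, as a product of conjugates of relators and their inverses. Sifting then expresses any word that is trivial in $G$ as a product of powers of these, within the bounds of Theorem~\ref{main}(a). This witness for the word problem is an equality in the free nilpotent group $F$. The argument for \cite[Theorem 4.3]{MMNV} gives the same equality. That statement is phrased in terms of free equivalence, which we do not claim.
\end{remark}

\end{document}
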